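\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{c^*_{\mathrm{left}}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Spreading speeds and traveling waves for periodic reaction-diffusion systems with hybrid nonlinearity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

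\begin{document}
\maketitle

\begin{abstract}
Griette and Matano showed that, for a class of spatially periodic reaction-diffusion systems without a comparison principle, the spreading speed is the speed $c^*$ of the linearized system, and traveling waves exist at every speed $c\geq c^*$. We give a short, direct proof of both statements under weaker hypotheses. The lower bound on the speed comes from one explicit combination of three real exponential solutions of the linearized system. The waves are then obtained from the spreading property by a single argument, which needs no lower barrier and does not distinguish the critical speed from the others.
\end{abstract}

{\small\noindent\textbf{AMS subject classifications (2020).} 35K40, 35K57, 35C07, 92D25.\\
\textbf{Keywords.} Periodic reaction-diffusion systems, spreading speed, linear determinacy, traveling waves.}

\section{Introduction}

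This note deals with nonnegative solutions $u(t,x)\in\R^d$ of the system
\begin{equation}\label{eq:sys}
u_t=\cL u+f(x,u),\qquad x\in\R,
\end{equation}
where $\cL$ is a diagonal elliptic operator and both $\cL$ and $f$ are $L$-periodic in $x$. The guiding example describes two strains of a pathogen that compete for hosts and mutate into one another:
\begin{equation}\label{eq:model}
\partial_tu_i=\sigma_i(x)\partial_{xx}u_i+\big(r_i(x)-\gamma_i(x)(u_1+u_2)\big)u_i+m_j(x)u_j-m_i(x)u_i,\qquad\{i,j\}=\{1,2\}.
\end{equation}
Mutation dominates at low densities and competition at high densities. Because of this hybrid structure, the order of initial data is not preserved in general.

For scalar equations of Fisher-KPP type, the propagation speed has long been known to depend only on the linearization at $0$. See Aronson and Weinberger \cite{AW} for homogeneous media, and G\"artner and Freidlin \cite{GF} and Weinberger \cite{W02} for periodic media. For \eqref{eq:model}, a first pulsating front was constructed by Alfaro and Griette \cite{AG}. Griette and Matano \cite{GM} then established the two general results that concern us. First, \eqref{eq:sys} is \emph{linearly determinate}: front-like data spread at the speed
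\[
c^*=\inf_{\lambda>0}\frac{-k(\lambda)}{\lambda},
\]
where $k(\lambda)$ is the principal eigenvalue defined in \eqref{eq:eig} below. Second, traveling waves exist for all $c\geq c^*$. They returned to the two-component model in \cite{GM1,GM2}.

The difficult half of linear determinacy is the lower bound. In \cite{GM} it is obtained by building an auxiliary cooperative system with an attracting periodic state, approximating its linear part from below, and applying the theory of monotone recursions of \cite{W02}. Another route, taken by Berestycki, Hamel and Nadin \cite{BHN}, uses complex values of $\lambda$ to produce oscillating subsolutions. Girardin \cite{Gir} combines such subsolutions with Harnack and Gaussian estimates to treat a different class of non-cooperative systems, in space-time periodic media of any dimension. The waves of \cite{GM} are fixed points trapped between two barriers. This requires a H\"older-type bound on the nonlinear remainder, and a second, more delicate construction when $c=c^*$. The critical speed also receives a separate treatment in the works of Girardin and Nadin \cite{GN} and of Deng, Ducrot and Griette \cite{DDG}.

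Our proof of the lower bound rests on the function
\[
W=E_{\lambda^*-h}-E_{\lambda^*}-e^{-\eps hT}E_{\lambda^*-2h},
\]
where $E_\lambda$ is the exponential solution of the linearized system with decay rate $\lambda$, and $\lambda^*$ realizes $c^*$. At time $0$ it lies below the indicator function of $[0,\eps T]$. At time $T$ it is large near $x=c^*T$. So a small lower bound on $u$ is doubled and carried at a speed close to $c^*$, and it only remains to iterate. We need neither the concavity of $k$, nor complex or Dirichlet eigenvalues, nor a Harnack inequality, nor an auxiliary nonlinear system. To obtain the waves, we add to \eqref{eq:sys} a small term that excludes the zero solution, take a fixed point, and let the added term vanish. The spreading property gives the behavior at both ends.

Several ideas are borrowed. The function $W$ is a pointwise version of the tilting argument for the lower bound in the Cram\'er and G\"artner--Ellis theorems \cite[Chapter 2]{DZ}, and large deviations were brought to this subject in \cite{GF}. Lower solutions made of three exponentials were used by Xu, Li and Ruan \cite{XLR} for homogeneous nonlocal equations. Iterating a fixed-time estimate goes back to Weinberger \cite{W82}. A vanishing forcing followed by recentering is how waves are produced in the monotone theory \cite{W02,LWL}, and the use of Schauder's theorem on the shifted period map comes from \cite{GM}. No result of \cite{GM} is used, and its theorems on singular limits and on convergence to equilibrium are not discussed here.

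Section \ref{sec:results} contains the hypotheses and statements, and Section \ref{sec:proofs} the proofs.

\section{Main results}\label{sec:results}

We take $\cL_i=\sigma_i(x)\partial_{xx}+q_i(x)\partial_x$, with $\sigma_i>0$ and $q_i$ periodic and H\"older continuous. This includes operators in divergence form with $\sigma_i\in C^{1,\alpha}$. On bounded sets, $f$ is H\"older continuous in $x$ and Lipschitz continuous in $u$. We write $\cP=\partial_t-\cL$.

\paragraph{Notation.} Inequalities between vectors, lower limits and the square $u^2$ are taken componentwise, and $u\ll v$ means that $u_i<v_i$ for every $i$. We set $|u|=\max_i|u_i|$ and $\one=(1,\dots,1)^T$. Functions of $(t,x)$ are continuous up to the initial time and of class $C^{1,2}$ afterwards. A \emph{supersolution} of \eqref{eq:sys} is a function $u\geq0$ on $[0,\infty)\times\R$ such that $\cP u\geq f(x,u)$. It need not be bounded.

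\subsection{The linear problem}

\begin{assumption}[Linear part]\label{as:A}
The matrix field $A(x)=(a_{ij}(x))$ is continuous and $L$-periodic. It is cooperative: $a_{ij}\geq0$ for $i\neq j$. It is fully coupled: for every partition of $\{1,\dots,d\}$ into nonempty sets $I$ and $J$, we have $a_{ij}(x)>0$ for some $i\in I$, $j\in J$ and $x\in\R$.
\end{assumption}

For $\lambda\in\R$ we consider the eigenproblem
\begin{equation}\label{eq:eig}
-e^{\lambda x}\cL\big(e^{-\lambda x}\varphi^\lambda\big)-A(x)\varphi^\lambda=k(\lambda)\varphi^\lambda,\qquad\varphi^\lambda\gg0\ \text{ and $L$-periodic}.
\end{equation}
The number $k(0)$ is the periodic principal eigenvalue, denoted by $\lambda_1^{per}$ in \cite{GM}. The following facts are classical.

\begin{prop}[The eigenvalue $k(\lambda)$]\label{prop:k}
Let Assumption \ref{as:A} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Problem \eqref{eq:eig} is solvable for exactly one number $k(\lambda)$, and $k$ is differentiable.
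\item If $k(0)<0$, the infimum $c^*=\inf_{\lambda>0}\frac{-k(\lambda)}{\lambda}$ is attained, and there is a least minimizer $\lambda^*>0$. The function $g(\lambda):=-k(\lambda)-c^*\lambda$ satisfies
\begin{equation}\label{eq:g}
g>0\ \text{ on }[0,\lambda^*),\qquad g(\lambda^*)=g'(\lambda^*)=0.
\end{equation}
\end{enumerate}
\end{prop}

The reflection $x\mapsto-x$ turns $k(\lambda)$ into $k(-\lambda)$, and $c^*$ into $\cl:=\inf_{\lambda>0}\frac{-k(-\lambda)}{\lambda}$.

\subsection{Spreading and traveling waves}

\begin{assumption}[Hybrid nonlinearity]\label{as:f}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item $f(x,u)\leq A(x)u$ for all $x\in\R$ and $u\geq0$.
\item For every $\kappa>0$ there is $\eta>0$ such that, for all $x$ and $i$,
\[
f_i(x,u)\geq\big(A(x)v\big)_i-\kappa|v|\qquad\text{whenever }\ 0\leq v\leq u,\quad v_i=u_i,\quad|v|\leq\eta.
\]
\end{enumerate}
\end{assumption}

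\begin{rem}[The hypotheses of \cite{GM} imply these]
In \cite{GM}, $f$ vanishes and is differentiable at $u=0$, uniformly in $x$. The matrix $A=Df(\cdot,0)$ is therefore continuous. It is assumed to be cooperative and fully coupled, and (a) is assumed. Moreover $f$ has a \emph{monotone lower barrier} $f^-$. For some $\eta_0>0$, this function satisfies $f\geq f^-$ as soon as one component of $u\geq0$ is at most $\eta_0$, and $f_i^-$ is nondecreasing in $u_j$, $j\neq i$, as long as $u_i\leq\eta_0$. It has the same linearization, $f^-(x,v)=A(x)v+o(|v|)$, understood uniformly in $x$ as in the proofs of \cite{GM}. For $u,v$ as in (b) and $\eta$ small, we get
\[
f_i(x,u)\geq f_i^-(x,u)\geq f_i^-(x,v)\geq(A(x)v)_i-\kappa|v|.
\]
Two further hypotheses of \cite{GM} will not be needed: the existence of approximating matrices $A^\delta$, and the bound $|f^-(x,v)-A(x)v|\leq M|v|^{1+\beta}$ required there for the waves.
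\end{rem}

Taking $v=0$ in (b) shows that $f_i(x,u)\geq0$ when $u\geq0$ and $u_i=0$. Together with (a), this ensures that each bounded continuous datum $u_0\geq0$ gives rise to a unique global solution $u\geq0$ that is bounded on bounded time intervals. In the three theorems below we suppose that \emph{Assumptions \ref{as:A} and \ref{as:f} hold and that $k(0)<0$}.

\begin{thm}[Linear determinacy]\label{thm:speed}
Let $u$ be the solution of \eqref{eq:sys} with bounded continuous datum $u_0\geq0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\liminf_{x\to-\infty}u_0(x)\gg0$, then $\displaystyle\liminf_{t\to\infty}\inf_{x\leq ct}u(t,x)\gg0$ for every $c<c^*$.
\item If $u_0(x)=0$ for all large $x$, then $\displaystyle\lim_{t\to\infty}\sup_{x\geq ct}|u(t,x)|=0$ for every $c>c^*$.
\end{enumerate}
Statement {\rm(i)} remains true for supersolutions.
\end{thm}

The same proof handles localized data, which we need for the waves.

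\begin{thm}[Spreading of nontrivial data]\label{thm:local}
We have $-\cl<c^*$. If $-\cl<c_1<c_2<c^*$, there is $\delta_0>0$ such that every supersolution with $u(0,\cdot)\not\equiv0$ satisfies, for all sufficiently large $t$,
\[
u(t,x)\geq\delta_0\one\qquad\text{for }c_1t\leq x\leq c_2t.
\]
\end{thm}

\begin{defn}[Traveling wave]
A \emph{traveling wave} with speed $c\in\R$ is a solution $u\geq0$ of \eqref{eq:sys} on $\R^2$ such that $u(t,z+ct)$ is $L/|c|$-periodic in $t$ (independent of $t$ if $c=0$) and, for every $t$,
\[
\lim_{x\to+\infty}u(t,x)=0,\qquad\liminf_{x\to-\infty}u(t,x)\gg0.
\]
\end{defn}

For $c>0$, the case considered in \cite{GM}, the periodicity condition is the usual identity $u(t+L/c,x)=u(t,x-L)$.

\begin{thm}[Traveling waves]\label{thm:waves}
System \eqref{eq:sys} has a traveling wave with speed $c$ if and only if $c\geq c^*$.
\end{thm}

We also recover the hair-trigger theorem of \cite{GM}. Let $\lambda_1^R$ be the principal eigenvalue of $-\cL-A$ on $(-R,R)$ with Dirichlet conditions.

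\begin{cor}[Hair-trigger effect]\label{cor:hair}
Let Assumptions \ref{as:A} and \ref{as:f} hold, and let $\lambda_1^R<0$ for some $R$. There is $\delta_0>0$ such that every nontrivial solution $u\geq0$ satisfies $\liminf_{t\to\infty}u(t,x)\geq\delta_0\one$, locally uniformly in $x$.
\end{cor}

\subsection{The two-component model}

Let the coefficients of \eqref{eq:model} be periodic and H\"older continuous, with $\sigma_i,\gamma_i,m_i>0$, and let $A$ be the linearization at $0$. Assumptions \ref{as:A} and \ref{as:f}(a) are immediate. The dependence of $f_i$ on $u_j$ is through the term $(m_j-\gamma_iu_i)u_j$, which is nondecreasing in $u_j$ when $u_i$ is small. Hence, for $u,v$ as in Assumption \ref{as:f}(b) and $\eta$ small, $f_i(x,u)\geq f_i(x,v)\geq(Av)_i-2\gamma_i|v|^2$. All the results above thus apply to \eqref{eq:model}.

\section{Proofs of the results}\label{sec:proofs}

Apart from the two spectral theorems quoted in Section \ref{sec:eig}, we use only Schauder's fixed-point theorem and standard parabolic theory: local well-posedness, interior estimates and the scalar strong maximum principle \cite{LSU,PW}.

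\subsection{A comparison principle for the linearized system}

We call $(t,x)$ a \emph{contact point} of $w$, with index $i$, if $w_i(t,x)=0$ and $w\geq0$ at all nearby points $(t',x')$ with $t'\leq t$. Since $A$ is cooperative, at such a point
\begin{equation}\label{eq:contact}
(\cP w)_i\leq0\leq(Aw)_i.
\end{equation}

\begin{lem}[Linear comparison]\label{lem:comp}
Let $w$ be bounded below on $[0,T]\times\R$, with $w(0,\cdot)\geq0$. If for each $i$ we have $(\cP w)_i\geq(Aw)_i$ wherever $w_i<0$, then $w\geq0$.
\end{lem}
\begin{proof}
For $K$ large, $\rho=e^{Kt}\cosh(x)\one$ satisfies $\cP\rho\gg A\rho$. Let $s>0$. If $w+s\rho\gg0$ fails somewhere, then $w+s\rho$ has a contact point at the first time it fails. There $w_i<0$, so \eqref{eq:contact} is violated. Now let $s\to0$.
\end{proof}

\subsection{The principal eigenvalue}\label{sec:eig}

\begin{proof}[Proof of Proposition \ref{prop:k}]
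Put $L_\lambda=e^{\lambda x}\cL e^{-\lambda x}=\sigma\partial_{xx}+(q-2\lambda\sigma)\partial_x+\lambda^2\sigma-\lambda q$. For $\lambda$ in a bounded interval and $K$ large, $(K-L_\lambda-A)^{-1}$ is a compact operator on continuous periodic functions, analytic in $\lambda$. It is strongly positive by the strong maximum principle and full coupling. By the Krein--Rutman theorem \cite[Theorem 7.C]{Zei}, the spectral radius $r(\lambda)$ of such an operator is an algebraically simple eigenvalue, and it is the only eigenvalue with a positive eigenvector. An isolated simple eigenvalue of an analytic family can be continued analytically together with its eigenvector \cite[Chapter VII, \S1.3]{Kato}. The continued eigenvector stays positive, so $r$ is analytic. This proves (i), with $k=1/r-K$.

At a minimum point of $\varphi_1^\lambda$, the first line of \eqref{eq:eig} gives $-k(\lambda)\geq\sigma_1\lambda^2-q_1\lambda+a_{11}$. So $-k(\lambda)/\lambda$ tends to $+\infty$ as $\lambda\to+\infty$, and also as $\lambda\to0^+$ because $k(0)<0$. Hence $\lambda^*$ exists. Finally $g(0)>0$, $g\geq0$ on $(0,\infty)$, and $\lambda^*$ is the least positive zero of $g$, whence \eqref{eq:g}.
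\end{proof}

For every $\lambda$, the linearized system $\cP E=AE$ has the positive solution
\[
E_\lambda(t,x):=e^{-k(\lambda)t-\lambda x}\varphi^\lambda(x)=e^{g(\lambda)t-\lambda(x-c^*t)}\varphi^\lambda(x).
\]

\subsection{Spreading speed: proof of Theorem \ref{thm:speed}}

\begin{lem}[Three exponentials]\label{lem:W}
Let $\eps>0$. For every sufficiently large $T$, the system $\cP W=AW$ has a solution such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $W(0,x)\leq\one$ for $x\in[0,\eps T]$, and $W(0,x)\leq0$ for all other $x$;
\item $W(t,x)\geq3\cdot\one$ for $T\leq t\leq2T$ and $|x-c^*t|\leq L$;
\item $W\ll0$ outside a compact subset of $[0,2T]\times\R$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:g} we can fix $h\in(0,\lambda^*/2)$ so small that $\mu:=\lambda^*-h$ and $\nu:=\lambda^*-2h$ satisfy
\[
g(\mu)>0,\qquad 2g(\nu)\leq\eps h.
\]
Normalize the eigenfunctions so that $\varphi^\mu\leq\one$, $\varphi^{\lambda^*}\geq\one$ and $\varphi^\nu\geq\one$. With $z=x-c^*t$, set
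\[
W:=E_\mu-E_{\lambda^*}-e^{-\eps hT}E_\nu
=e^{-\mu z}\Big[e^{g(\mu)t}\varphi^\mu-e^{-hz}\varphi^{\lambda^*}-e^{g(\nu)t-\eps hT}e^{hz}\varphi^\nu\Big].
\]
At $t=0$ the bracket is at most $\big(1-e^{-hx}-e^{h(x-\eps T)}\big)\one$, which gives (i). For $t\leq2T$ we have $g(\nu)t\leq\eps hT$. So in the region of (ii), the last two terms of the bracket are bounded independently of $T$, while the first is at least $e^{g(\mu)T}\varphi^\mu$. This gives (ii) for $T$ large. Finally, the bracket tends to $-\infty$ as $|z|\to\infty$, uniformly in $t\in[0,2T]$, which gives (iii).
\end{proof}

\begin{lem}[Doubling]\label{lem:double}
Let $\eps>0$. For every sufficiently large $T$ there is $\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$ and $-\infty\leq a<b<\infty$, and let $u$ be a supersolution with $u(0,x)\geq\delta\one$ for $a\leq x\leq b$. Then
\[
u(t,x)\geq2\delta\one\qquad\text{for }\ T\leq t\leq2T,\quad a+c^*t\leq x\leq b+(c^*-2\eps)t.
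\]
\end{lem}
\begin{proof}
Let $T\geq L/\eps$ and $W$ be as in Lemma \ref{lem:W}. Choose $M,K>0$ with $W\leq M\one$ on $[0,2T]\times\R$ and $A\one\leq(K-1)\one$. Fix $0<\kappa<e^{-2KT}/M$, take $\eta$ from Assumption \ref{as:f}(b), and put $\delta_0=\eta/M$.

Suppose first that $u(0,\cdot)\geq\delta\one$ on $[0,\eps T]$. The function $\underline u:=\delta\big(W-e^{K(t-2T)}\one\big)$ satisfies
\[
\underline u(0,\cdot)\ll u(0,\cdot),\qquad\cP\underline u\leq A\underline u-\delta e^{-2KT}\one.
\]
We claim that $\underline u\ll u$ up to time $2T$. Otherwise, by Lemma \ref{lem:W}(iii) and since $u\geq0$, the function $u-\underline u$ has a contact point, with some index $i$. At that point $v:=\max(\underline u,0)$ satisfies $0\leq v\leq u$, $v_i=\underline u_i=u_i$ and $|v|\leq\delta M\leq\eta$. Also $(A(v-\underline u))_i\geq0$, because $A$ is cooperative. Assumption \ref{as:f}(b) then gives
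\[
\big(\cP(u-\underline u)\big)_i\geq\big(A(v-\underline u)\big)_i-\kappa\delta M+\delta e^{-2KT}>0,
\]
which contradicts \eqref{eq:contact}. By the claim and Lemma \ref{lem:W}(ii), $u\geq2\delta\one$ for $T\leq t\leq2T$ and $|x-c^*t|\leq L$.

Now let $u$ and $(t,x)$ be as in the statement. Choose $y\in L\mathbb Z$ with $0\leq y-(x-c^*t)\leq L$. Then $y\geq a$ and $y+\eps T\leq b-2\eps t+L+\eps T\leq b$. So the previous case applies to the supersolution $u(\cdot,\cdot+y)$ at the point $(t,x-y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
(i) Choose $\eps>0$ with $c<c^*-2\eps$, and take $T,\delta_0$ from Lemma \ref{lem:double}. There are $b$ and $\delta\in(0,\delta_0]$ such that $u(0,\cdot)\geq\delta\one$ on $(-\infty,b]$. Any $t\geq T$ is a sum of $n=\lfloor t/T\rfloor$ numbers in $[T,2T]$. Applying the lemma $n$ times with $a=-\infty$, we obtain
\[
u(t,x)\geq\min(2^n\delta,\delta_0)\one\qquad\text{for }x\leq b+(c^*-2\eps)t.
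\]
For large $t$ this gives $u\geq\delta_0\one$ on $x\leq ct$.

(ii) Choose $C$ with $u_0\leq CE_{\lambda^*}(0,\cdot)$. By Assumption \ref{as:f}(a) and Lemma \ref{lem:comp},
\[
u(t,x)\leq CE_{\lambda^*}(t,x)=Ce^{-\lambda^*(x-c^*t)}\varphi^{\lambda^*}(x).\qedhere
\]
\end{proof}

\subsection{Nontrivial data and the hair-trigger effect}

\begin{proof}[Proof of Theorem \ref{thm:local}]\leavevmode

\step{1} We show that $-\cl<c^*$. Let $\ell>0$ realize $\cl$, so that $E_{-\ell}=e^{\ell(x+\cl t)}\varphi^{-\ell}$. For $C$ large we have $E_0\leq C(E_{\lambda^*}+E_{-\ell})$ at $t=0$, hence at all later times by Lemma \ref{lem:comp}. Along $x=c^*t$, the function $E_0$ tends to infinity and $E_{\lambda^*}$ is bounded. So $E_{-\ell}$ is unbounded there, which means that $c^*+\cl>0$.

\step{2} We show that $u(1,\cdot)\gg0$. Since $f_i\geq0$ where $u_i=0$, we have $(\cP u)_i\geq-Cu_i$ on each compact set, for some $C$. By the strong maximum principle, either $u_i(1,\cdot)>0$, or $u_i\equiv0$ on $[0,1]\times\R$. Let $J$ be the set of indices of the first kind and $I$ its complement. By hypothesis $J\neq\varnothing$. If $I\neq\varnothing$, choose $i\in I$, $j\in J$ and $x$ with $a_{ij}(x)>0$. Apply Assumption \ref{as:f}(b) with $\kappa<a_{ij}(x)$ and $v$ a small positive multiple of the $j$-th basis vector. This gives $0=(\cP u)_i\geq f_i(x,u)>0$ at $(1,x)$, which is absurd.

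\step{3} We iterate. Choose $\eps>0$ such that $c_1':=-\cl+2\eps<c_1$ and $c_2':=c^*-2\eps>c_2$. Take $T$ and $\delta_0$ for which Lemma \ref{lem:double} holds both for \eqref{eq:sys} and for its reflection in $x$. Suppose that, at some time, $u\geq\delta\one$ on $[a,b]$, where $\delta\leq\delta_0$ and $b-a\geq2T(c^*+\cl)$. After a further time $t\in[T,2T]$, we have $u\geq2\delta\one$ on
\[
[a+c_1't,\ b-\cl t]\ \cup\ [a+c^*t,\ b+c_2't].
\]
Since $a+c^*t\leq b-\cl t$, this set contains $[a+c_1't,b+c_2't]$, which is longer than $[a,b]$. The argument can therefore be repeated, and by Step 2 it can be started at time $1$. As in the proof of Theorem \ref{thm:speed}(i), we get $u(1+t,\cdot)\geq\delta_0\one$ on $[a+c_1't,b+c_2't]$ for all large $t$. The theorem follows, since $c_1'<c_1$ and $c_2<c_2'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hair}]
Let $\phi$ be the Dirichlet principal eigenfunction and $\lambda\in\R$. Take the least $C$ such that $w:=Ce^{-\lambda x}\varphi^\lambda-\phi\geq0$ on $[-R,R]$. Then $w$ has an interior contact point, where \eqref{eq:contact} gives $0\geq(\cP w-Aw)_i=(k(\lambda)-\lambda_1^R)\phi_i$. Thus $k\leq\lambda_1^R<0$ on $\R$. The infima defining $c^*$ and $\cl$ are attained, so both are positive, and Theorem \ref{thm:local} applies with $c_1<0<c_2$.
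\end{proof}

\subsection{Traveling waves: proof of Theorem \ref{thm:waves}}

Let $u$ be a wave with speed $c<c^*$. Theorem \ref{thm:speed}(i), applied with a speed in $(c,c^*)$, gives $\delta>0$ such that for each $z$ we have $u(t,z+ct)\geq\delta\one$ for large $t$. By periodicity $u(0,\cdot)\geq\delta\one$ on $\R$, which contradicts the limit at $+\infty$.

From now on let $c\geq c^*$ and $z:=x-ct$. Fix $c_1<c_2$ in $(-\cl,c^*)$. The nonlinearity $f-u^2$ satisfies Assumption \ref{as:f} with the same matrix $A$. So Theorem \ref{thm:local} provides $\theta>0$ such that, for every $u\geq0$,
\begin{equation}\label{eq:S}
\cP u\geq f(x,u)-u^2\ \text{ and }\ u(0,\cdot)\not\equiv0\quad\Longrightarrow\quad u(t,\cdot)\geq2\theta\one\ \text{ on }[c_1t,c_2t]\text{ for large }t.
\end{equation}
Normalize $\varphi^{\lambda^*}\geq\one$ and, for $y\in\R$, set
\[
V_y(t,x):=\theta e^{-\lambda^*(z-y)}\varphi^{\lambda^*}(x),\qquad\psi(z):=\theta\min\big(1,e^{-\lambda^*z}\big).
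\]
For $0<\eps<1$ we consider the perturbed system
\begin{equation}\label{eq:pert}
\cP u=f(x,u)+\eps\big(\psi(z)^2\one-u^2\big).
\end{equation}
Its nonnegative solutions satisfy the differential inequality in \eqref{eq:S}. Moreover $\cP V_y-AV_y=\lambda^*(c-c^*)V_y\geq0$. So by Assumption \ref{as:f}(a), for any such solution and any $s>0$, the function $w=sV_y-u$ satisfies
\begin{equation}\label{eq:strict}
(\cP w)_i>(Aw)_i\qquad\text{wherever }u_i>\psi.
\end{equation}
Let $\tau=L/|c|$ if $c\neq0$, and $\tau=\eps$ if $c=0$. We call a function \emph{pulsating} if it is invariant under $(t,x)\mapsto(t+\tau,x+c\tau)$. Since $c\tau\in L\mathbb Z$, the functions $V_y$ and the coefficients of \eqref{eq:pert} are pulsating.

\step{1} We construct a bounded pulsating solution of \eqref{eq:pert}. Choose $M\geq\theta$ with $MA(x)\one\leq\eps(M^2-\theta^2)\one$ for all $x$, and let
\[
\mathcal K:=\big\{u_0\in C(\R,\R^d):\ 0\leq u_0\leq\min\big(M\one,V_0(0,\cdot)\big)\big\}.
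\]
The solution of \eqref{eq:pert} starting from $u_0\in\mathcal K$ stays nonnegative. Lemma \ref{lem:comp} applies to $M\one-u$ by the choice of $M$. It applies to $V_0-u$ by \eqref{eq:strict}, since $V_0\geq\psi\one$. Hence $u$ is global and the map $u_0\mapsto u(\tau,\cdot+c\tau)$ sends $\mathcal K$ into itself.

The set $\mathcal K$ is closed and convex in the Banach space with norm $\sup_x|u_0(x)|/\cosh x$. The map is Lipschitz continuous for this norm, because the difference of two solutions solves a linear system with bounded coefficients. Its image is relatively compact, by interior estimates and the bound $M$. Schauder's theorem yields a fixed point, which extends to a pulsating solution $u^\eps$ on $\R^2$ with $0\leq u^\eps\leq\min(M\one,V_0)$. We have $u^\eps(0,\cdot)\not\equiv0$, since otherwise $\cP u^\eps$ would vanish at $t=0$, whereas $\psi>0$.

\step{2} We locate the front and bound $u^\eps$ independently of $\eps$. The continuous function $z\mapsto\max_t|u^\eps(t,z+ct)|$ tends to $0$ at $+\infty$, and it exceeds $\theta$ somewhere by \eqref{eq:S}. Let $y$ be the largest point at which it equals $\theta$. We claim that
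\begin{equation}\label{eq:bound}
u^\eps\leq\theta\one\ \text{ for }z\geq y,\qquad u^\eps\leq V_y\ \text{ for }z\leq y.
\end{equation}
The first inequality follows from the choice of $y$. For the second, let $s$ be the least number such that $u^\eps\leq sV_y$ for $z\leq y$, and suppose that $s>1$. Both functions are pulsating, $u^\eps\leq V_y$ on $z=y$, and $u^\eps$ is bounded while $V_y\to\infty$ as $z\to-\infty$. So $sV_y-u^\eps$ has a contact point in $\{z<y\}$. There $u^\eps_i>\theta\geq\psi$, and \eqref{eq:strict} contradicts \eqref{eq:contact}.

\step{3} We let $\eps\to0$. Pick a point of the line $z=y$ at which $|u^\eps|=\theta$. Translate $u^\eps$ in time, and in space by a multiple of $L$, so that this point becomes $(0,y_\eps)$ with $y_\eps\in[0,L)$. This only shifts the argument of $\psi$ in \eqref{eq:pert}, and \eqref{eq:bound} now holds with $y=y_\eps$. In particular $u^\eps\leq\max(\theta\one,V_L)$ on $\R^2$. By interior estimates, a subsequence converges locally uniformly to a solution $u\geq0$ of \eqref{eq:sys} on $\R^2$ such that
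\[
u(0,\cdot)\not\equiv0,\qquad u\leq\theta\one\ \text{ for }z\geq L.
\]
If $c\neq0$, then $u$ is pulsating. If $c=0$, the periods $\tau=\eps$ tend to $0$, so $u$ is independent of $t$. In that case we take $\tau=1$ below.

\step{4} We check the limits at $\pm\infty$. Fix $t_0\in\R$. For $t=t_0+n\tau$ with $n\in\mathbb N$ large, \eqref{eq:S} gives
\[
u(t_0,z+ct_0)=u(t,z+ct)\geq2\theta\one\qquad\text{for }(c_1-c)t\leq z\leq(c_2-c)t.
\]
Since $c_1<c_2<c$, these intervals cover a neighborhood of $-\infty$. Hence $\liminf_{x\to-\infty}u(t_0,x)\geq2\theta\one$.

Suppose finally that $|u(t_0,x_n)|$ stays away from $0$ along a sequence $x_n\to+\infty$. A subsequence of the translates $u(t_0+t,x+L\lfloor x_n/L\rfloor)$ then converges to a solution of \eqref{eq:sys} on $\R^2$ that is nontrivial at $t=0$ and is everywhere at most $\theta\one$. This contradicts \eqref{eq:S}. Thus $u(t_0,x)\to0$ as $x\to+\infty$, and Theorem \ref{thm:waves} is proved.\qed

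\begin{rem}[Boundedness of the waves]
Neither our hypotheses nor those of \cite{GM} force waves to be bounded, since $f(x,u)=A(x)u$ is allowed. Suppose however that, for some $M\geq\theta$, we have $f_i(x,u)\leq0$ whenever $u\geq0$ and $u_i=|u|\geq M$. This is the case for \eqref{eq:model}. Then $[0,M]^d$ is invariant under \eqref{eq:pert} for every $\eps$, so this $M$ can be used in Step 1, and the wave satisfies $u\leq M\one$.
\end{rem}

\end{document}
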